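\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\val}{val}

\title{The curse of dimensionality in sharing a pizza}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two friends can fairly share a $d$-dimensional sandwich with $d$ ingredients using one cut, a necklace with $d$ kinds of beads using $d$ cuts, and a pizza with $d$ ingredients using $d/2$ cuts. If the ingredients consist of $m$ points, the cuts can be found in time $m^{O(d)}$. Does the exponent have to grow with $d$? The PPA-completeness of these problems does not answer this, as it needs the number of ingredients to be unbounded.

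We show that necklace splitting with $d$ colours is equivalent, up to constant factors in the parameter, to the general parity argument in which neighbours are computed by $d$ operations with lookup tables. Sandwiches and pizzas are at least as hard. As a consequence, all three problems need time $m^{\Omega(d/\log^2 d)}$, unless zero-sum subsets in $\mathbb Z_4^r$ can be found in subexponential time. Moreover, a fixed-parameter algorithm for any of them would solve random systems of quadratic equations over $\mathbb F_2$ in subexponential time.
\end{abstract}

\section{Introduction}

\subsection{Mass partitions}

By the Ham-Sandwich theorem, any $d$ finite point sets in $\mathbb R^d$ can be bisected by one hyperplane. We call the sets \emph{colours}, and bisecting means that each open side contains at most half of each colour. Two relatives of this theorem use more cuts in fewer dimensions. On a line, $d$ colours can be bisected by $d$ cuts, where the pieces go to the two sides alternately \cite{AW}. In the plane, $2n$ colours can be bisected by the chessboard colouring of an arrangement of $n$ lines \cite{HK,Schnider}. Each theorem gives a search problem. Throughout, $d$ is the number of colours and $m$ the total number of points.

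\begin{definition}
\textsc{DiscreteHamSandwich} takes $d$ point sets in $\mathbb R^d$ and asks for a bisecting hyperplane. \textsc{DiscretePizzaCutting} takes an even number $d$ of planar point sets in general position and asks for a bisecting arrangement of $d/2$ lines.
\end{definition}

\begin{definition}
\textsc{NecklaceSplitting} takes beads $1,\ldots,m$, coloured with $d$ colours. It asks for the signs $\sgn p(1),\ldots,\sgn p(m)$ of a nonzero real polynomial $p$ of degree at most $d$, such that at most half of each colour is positive and at most half is negative. The roots of $p$ are the cuts.
\end{definition}

\subsection{Algorithms and complexity}

All three problems can be solved in time $m^{O(d)}$. For Ham-Sandwich cuts, Lo, Matou\v sek and Steiger \cite{LMS} achieve linear time in the plane and slightly less than $m^{d-1}$ in higher dimensions. Knauer, Tiwary and Werner \cite{KTW} proved that it is W[1]-hard in $d$ to decide whether some cut passes through a given point. This does not affect an algorithm that may return any cut it likes.

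For the search problems, the relevant class is PPA \cite{Papadimitriou}. Its defining problem \textsc{Leaf} is as follows. A Boolean circuit lists two vertices for every vertex, and two distinct vertices are adjacent if each lists the other. Given that the vertex $0$ has degree one, we have to find another vertex of degree one. Filos-Ratsikas and Goldberg \cite{FG1,FG2} showed that \textsc{NecklaceSplitting} and \textsc{DiscreteHamSandwich} are PPA-complete, and Schnider \cite{Schnider} did the same for \textsc{DiscretePizzaCutting}. The hardness has since been simplified and extended to approximate solutions \cite{FHSZ,DFHM}.

These reductions spend at least one colour on every gate of the circuit. They therefore leave open whether the problems are \emph{fixed-parameter tractable}, that is, solvable in time $f(d)m^{O(1)}$. They do not even exclude near-linear time for every fixed $d$. Hardness for a constant number of agents is known for non-additive valuations given by circuits \cite{DFH}. On the positive side, necklaces can be split quickly if they are almost separable \cite{BSW}, or if $O(d\log m)$ cuts are allowed \cite{AG}.

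To discuss fixed $d$ we need a parameterized version of \textsc{Leaf}. Recall that W[1] consists of the problems in which, after a preprocessing phase, a random access machine guesses and checks a solution in a number of steps that depends only on the parameter \cite{CFG}. We use the same model for computing neighbours. Write $[N]=\{0,\ldots,N-1\}$.

\begin{definition}[\textsc{TableLeaf}]
A \emph{table circuit} of range $N\ge2$ has nodes $y_1,\ldots,y_g$ with values in $[N]$. The first $k$ nodes are inputs. Every later node is given by
\[y_j=\Big(\sum_{i<j}T_{ij}(y_i)\Big)\bmod N,\]
where the tables $T_{ij}\colon[N]\to[N]$ are listed explicitly. Some nodes are marked as outputs. The problem \textsc{TableLeaf} is \textsc{Leaf} on the vertex set $[N]^k$, with a table circuit in place of the Boolean circuit.
\end{definition}

We describe table circuits as straight-line programs on \emph{words} of $O(w)$ bits, the range being $2^{O(w)}$. Two kinds of \emph{operations} cost $O(1)$ nodes each:
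\begin{itemize}
\item applying any function to a constant number of words (pack them into one node and look up the result);
\item adding up functions of arbitrarily many single words, provided that the sum is a word.
\end{itemize}
All our tables can be filled in time polynomial in the range and the input. For numbers with $k$ digits, each digit a word, the school methods perform addition, comparison, and multiplication or division by a constant in $O(k)$ operations. Strings that encode nothing are always made isolated vertices.

\subsection{Our contributions}

Our main result determines the complexity of necklace splitting as a function of the number of colours. Its proof also shows that the other two problems are at least as hard.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and polynomial-time reductions
\begin{enumerate}
\item[(a)] from \textsc{TableLeaf} with $g$ nodes and range $N$ to each of \textsc{NecklaceSplitting}, \textsc{DiscreteHamSandwich} and \textsc{DiscretePizzaCutting}, with at most $Cg$ colours and $(gN)^C$ points;
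\item[(b)] from \textsc{NecklaceSplitting} with $d$ colours and $m$ beads to \textsc{TableLeaf} with at most $Cd$ nodes and range at most $(2m)^C$.
\end{enumerate}
\end{theorem}

In particular, \textsc{NecklaceSplitting} is fixed-parameter tractable if and only if \textsc{TableLeaf} is. To obtain concrete lower bounds, we reduce two algebraic problems to \textsc{TableLeaf}. Both always have a solution, by the theorems of Olson and of Chevalley and Warning.

\begin{definition}
\textsc{ZeroSum} takes $\ell=4r+1$ vectors in $\mathbb Z_4^r$ and asks for a nonempty subfamily with sum zero. \textsc{SecondRoot} takes $q$ polynomials of degree at most two over $\mathbb F_2$ in $\ell=2q+1$ variables, all vanishing at $0$, and asks for another common root.
\end{definition}

Call such a problem \emph{exponentially hard} if, for some $c>0$, it cannot be solved in time $O(2^{c\ell})$. For \textsc{Leaf}, replace $\ell$ by the size $s$ of the circuit, counting inputs and outputs. A solution of \textsc{ZeroSum} is a collision for Ajtai's hash function \cite{Ajtai} with modulus $4$. The problem \textsc{SecondRoot} is at least as hard as solving random quadratic systems (Remark~\ref{rem:random}), on which multivariate cryptography rests \cite{MQ}. We know of no subexponential algorithm for either.

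\begin{theorem}\label{thm:bounds}
Consider any of the three bisection problems. For fixed $d$, let $e(d)$ be the infimum of all $c\ge1$ such that it can be solved in time $O(m^c)$, up to a polynomial in the bit length of the coordinates.
\begin{enumerate}
\item[(i)] If \textsc{ZeroSum} is exponentially hard, then $e(d)=\Omega(d/\log^2d)$.
\item[(ii)] If \textsc{SecondRoot} is exponentially hard, then $e(d)=\Omega((d/\log d)^{1/3})$.
\item[(iii)] If \textsc{Leaf} is exponentially hard, then $e(d)=\Theta(d)$.
\item[(iv)] If \textsc{Leaf} needs time $2^{s^{1-o(1)}}$, then for no $\varepsilon>0$ is there an algorithm with running time $m^{O(d^{1-\varepsilon})}$.
\end{enumerate}
\end{theorem}

To our knowledge, this is the first evidence that the exponent for finding a Ham-Sandwich cut must grow with the dimension. Under (i), the exponent of \cite{LMS} is optimal up to a factor $O(\log^2d)$.

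These lower bounds are conditional, whereas the reductions are not. The assumption in (iv) follows from the exponential time hypothesis for PPAD as stated in \cite{BPR,Rubinstein}. Recent manuscripts, reported in \cite{Kumabe}, claim that the usual exponential time hypothesis is false. This would refute the assumption in (iii). We know of no such implication for the other three.

We use several existing ideas. Encoding gates by cuts and averaging over copies of an odd circuit to survive stray cuts follow \cite{FG2,FHSZ}, and the averaging goes back to \cite{DGP}. Folding a long coordinate into many short ones is the snake embedding of \cite{CDT}. Packing many bits into one number is standard in fine-grained complexity, see e.g.\ \cite{PW}. The main new ingredient is a snake that is enforced by the necklace itself and tolerates errors. It lets us work with a Tucker problem of constant dimension. Hence only three cuts can stray, and $200$ copies suffice for circuits of any size.

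We prove Theorem~\ref{thm:main}(a) in Section~\ref{sec:hard}, Theorem~\ref{thm:bounds} in Section~\ref{sec:bounds}, and Theorem~\ref{thm:main}(b) in Section~\ref{sec:contain}.

\section{Hardness results}\label{sec:hard}

It suffices to treat necklaces, by the usual moment curve argument \cite{FG2,Schnider}.

\begin{lemma}\label{lem:curve}
Let $d'\ge d$. \textsc{NecklaceSplitting} with $d$ colours and $m$ beads reduces to each of the three problems with $d'$ colours and $m+d'-d$ points, where $d'$ is even for pizzas.
\end{lemma}

\begin{proof}
Append $d'-d$ beads, each of a new colour. Every solution $p$ vanishes at these beads. Dividing by the corresponding linear factors gives a solution for the original necklace.

Now place bead $t$ at $(t,t^2,\ldots,t^{d'})$ or at $(t,t^2)$. The equation of a hyperplane, or the product of the equations of $d'/2$ lines, restricts on this curve to a nonzero polynomial of degree at most $d'$. Its sign tells us the side of each point.
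\end{proof}

The reduction to necklaces has three steps. We turn the graph into an antipodal labelling of a grid. We then show that necklaces can solve certain networks of odd functions. Finally, we build a network that evaluates the labelling.

\subsection{From graphs to labellings}

Two grid points \emph{touch} if their $\ell_\infty$-distance is at most $1$. The next lemma is a version of the PPA-hardness of Tucker's lemma, due to Aisenberg, Bonet and Buss \cite{ABB}. We give a direct construction, since we need to control the cost of computing a label.

\begin{lemma}\label{lem:tucker}
Consider an instance of \textsc{TableLeaf} with $g$ nodes and range $N$. There are an odd $B\in\{N,N+1\}$, an integer $K=O(g)$, and a labelling $\Lambda$ of the boundary points of $\{-T,\ldots,T\}^4$ by $\pm1,\pm2,\pm3$, where $T=(B^K-1)/2$, with the following properties.
\begin{enumerate}
\item $\Lambda(-p)=-\Lambda(p)$.
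\item $\Lambda(p)$ can be computed from the base-$B$ digits of $p$ by $O(g)$ operations on words of $O(\log(gN))$ bits.
\item Any two touching points with opposite labels yield a solution in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{An involution.} Add isolated vertices so that the vertex set is $[B]^k$, which we identify with $[B^k]$. Give vertex $v$ the two \emph{ports} $2v+1$ and $2v+2$. The edge to its smallest neighbour uses the first port, and the other edge, if any, uses the second. Pair the two ports used by each edge, and the two ports of each isolated vertex. Pair the unused port of vertex $0$ with the number $0$, and pair $-2i+1$ with $-2i$ for $1\le i\le B^k$. This is an involution $\beta$ of $\{-2B^k,\ldots,2B^k\}$. Its fixed points are the unused ports of the solutions.

Put $V=4B^k$. Define an involution $\alpha$ of $\{-V,\ldots,V\}$ by $\alpha(2b)=2\beta(b)$, and $\alpha(a)=-a$ for odd $a$. It preserves parity, and its fixed points yield solutions. Let $K=k+4$, so that $T\ge4V+3$.

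\textbf{A labelling of the square.} Put $\mu(a)=a$ if $a\le\alpha(a)$, and $\mu(a)=-\alpha(a)$ otherwise. The \emph{columns} of $\{-T,\ldots,T\}^2$ are the lines $x=4a$ with $|a|\le V$. For a point $(x,y)$, let $x=4a$ be a nearest column and set
\[
\tau(x,y)=\begin{cases}
(-1)^a\sgn(x-4a)&\text{if }x\ne4a,\\
2\sgn(y-4\mu(a))&\text{if }x=4a,\ y\ne4\mu(a),\\
-3&\text{if }(x,y)=(4a,4\mu(a)),\ a\le\alpha(a),\\
+3&\text{if }(x,y)=(4a,4\mu(a)),\ a>\alpha(a).
\end{cases}
\]
If two columns are nearest, they give the same value. No two touching points have opposite labels. On the boundary of the square, only the labels $\pm1,\pm2$ occur and $\tau(-x,-y)=-\tau(x,y)$.

\textbf{A labelling of the cube.} We label $\{-T,\ldots,T\}^3$ by a function $\lambda$. On the top face $z=T$ and on the four side faces, let $\lambda(x,y,z)=\tau(x,y)$. On the bottom face, let $\lambda(x,y,-T)=-\tau(-x,-y)$. This is consistent, and $\lambda$ is odd on the boundary.

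For each pair $a<a'=\alpha(a)$ we draw a \emph{wire} in the plane $y=4a$. It descends from $(4a,4a,T)$ to height $0$, runs horizontally to $x=-4a'$, and descends to $(-4a',4a,-T)$. At each height the wire occupies an interval, so any other point of its plane lies to its left or to its right. The intervals at consecutive heights intersect, so a point on the left never touches a point on the right.

An interior point gets the label $-3$ if it lies on a wire, and $+3$ if it touches no wire. Otherwise it touches exactly one wire, say in the plane $y=4a$. If $y\neq4a$, it gets the label $2(y-4a)$. If $y=4a$, it gets $(-1)^a$ on the right of the wire and $-(-1)^a$ on the left.

We claim that if two touching points have opposite labels, then one of them is $(4a,4a,T)$ with $\alpha(a)=a$. Two boundary points cannot form such a pair, by the properties of $\tau$. Neither can two interior points: each wire separates the opposite labels around it, and the neighbourhoods of different wires do not touch. So let $p$ be an interior point and $p'$ a boundary point.

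Suppose that $\lambda(p)=+3$. The boundary points labelled $-3$ are the ends of the wires and the points in the claim. As $p$ touches no wire, the claim holds.

Otherwise $p$ touches a wire, say in the plane $y=4a$, and $p'$ lies on the top or bottom face within distance $2$ of an end of this wire. Let $(\xi,\eta)$ be the horizontal offset of $p'$ from that end. At both ends, the label of $p'$ is $(-1)^a\sgn\xi$ if $\xi\ne0$, it is $2\sgn\eta$ if $\xi=0\ne\eta$, and it is $-3$ if $\xi=\eta=0$. At the bottom end this uses $\mu(a')=-a$ and $a\equiv a'\pmod 2$. A label opposite to that of $p$ would thus require $p$ and $p'$ to differ by at least $2$ in $x$ or in $y$. This proves the claim.

\textbf{The labelling $\Lambda$.} For a boundary point $(p_0,p)$ of the four-dimensional cube, set $\Lambda(p_0,p)=\lambda(p)$ if $p_0\ge0$, and $\Lambda(p_0,p)=-\lambda(-p)$ if $p_0\le0$. The two formulas agree for $p_0=0$, as $p$ is then a boundary point. Property 1 is clear. Any two touching points are covered by the same formula, so the claim gives property 3. Finally, a label is computed from a constant number of evaluations of the given circuit, additions, comparisons, and multiplications and divisions by constants. This gives property 2.
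\end{proof}

\subsection{From networks to necklaces}

We first show that a necklace can imitate signed densities, at the price of doubling the number of colours.

\begin{lemma}\label{lem:beads}
Let $f_1,\ldots,f_n\colon[0,L]\to\{-F,\ldots,F\}$ be constant on each of the $L$ unit cells, and let $0<\varepsilon<1$. In time polynomial in $n,L,F,1/\varepsilon$ we can construct a necklace with $2n$ colours such that each of its solutions yields a function $\sigma\colon[0,L]\to\{\pm1\}$ with at most $n$ sign changes and $|\int f_i\sigma|\le\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
Append intervals $J_1,\ldots,J_n$, each of length $FL+1$. Let $f_i^+$ and $f_i^-$ be the positive and negative parts of $f_i$, and consider the $2n$ densities $g_i^\pm=f_i^\pm+1_{J_i}$. Put $D=\lceil24n/\varepsilon\rceil$. If a density has value $c$ on a unit cell, divide the cell into $cD$ equal parts and put a bead of the corresponding colour in the middle of each part. Order the beads by position, breaking ties arbitrarily.

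In a solution, at most $2n$ beads have sign $0$, and the other beads show at most $2n$ sign changes. Put a cut at each sign change, and let $\sigma$ be the resulting $\pm1$-valued function. Fix a colour with density $g$. The signs of its beads sum to at most $2n$ in absolute value. At most $4n$ of its closed parts contain a cut. Each remaining part whose bead has a nonzero sign contributes this sign, divided by $D$, to $\int g\sigma$. Hence
\[\Big|\int g\sigma\Big|\le\frac{2n+2n+8n}{D}\le\frac\varepsilon2.\]
Subtracting the integrals for $g_i^+$ and $g_i^-$ gives $|\int f_i\sigma|\le\varepsilon$. If $\sigma$ were constant on $J_i$, then $|\int g_i^+\sigma|\ge1$. So each $J_i$ has a sign change in its interior, which leaves at most $n$ for $[0,L]$.
\end{proof}

\begin{definition}[Network]
A \emph{network} has four inputs and a sequence of gates. A \emph{read} is a bounded, odd, continuous and piecewise linear function applied to a gate. Every gate has an \emph{expression}. For a \emph{sum gate}, this is a sum of reads of distinct earlier gates. For a \emph{copy gate}, it is a single input or a single earlier sum gate. There are three further sums of reads, the \emph{outputs}. The network has \emph{precision} $H\in\mathbb N$ if all breakpoints and slopes of the reads are multiples of $1/H$, and all breakpoints, slopes and values lie in $[-H,H]$.

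A \emph{solution} assigns real numbers to the inputs and gates, and declares at most three gates \emph{faulty}, such that
\begin{itemize}
\item some input has absolute value $H$;
\item every gate is within $1/H$ of its expression, and every output is within $1/H$ of $0$.
\end{itemize}
Here a read $\varphi$ of a faulty gate may evaluate to any number of absolute value at most $5\max|\varphi|$.
\end{definition}

Note that a copy gate always sees the true value of what it copies, even if that gate is faulty.

\begin{lemma}\label{lem:network}
Solving a network with $G$ gates and precision $H$ reduces, in time polynomial in $G$ and $H$, to \textsc{NecklaceSplitting} with $2(G+3)$ colours.
\end{lemma}

\begin{proof}
Give each input and each gate $v$ its own interval $I_v$, with local coordinates $[-R_v,R_v]$, and lay these intervals side by side. We take $R_v=H$ for inputs, $R_v=R:=(G+4)^2H+2$ for sum gates, and $R_v=R+2$ for copy gates.

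Let $\sigma$ be a $\pm1$-valued function, whose sign changes we call cuts. The \emph{value} of $v$ is $\frac12\int_{I_v}\sigma$, and we interpret a read $\varphi$ of $v$ as $\frac12\int_{I_v}\varphi'\sigma$. If $I_v$ has $c$ interior cuts, this is at most $(c+1)\max|\varphi|$ in absolute value. If it has exactly one, at position $x$ and with sign $\theta$ on its left, then the value is $\theta x$. Since $\varphi$ is odd, the read is then
\[\tfrac\theta2\big(2\varphi(x)-\varphi(R_v)-\varphi(-R_v)\big)=\varphi(\theta x),\]
as it should be.

Each of the $G+3$ conditions on gates and outputs now has the form $|\int f\sigma|\le1/H$ for a step function $f$. After rescaling, Lemma~\ref{lem:beads} gives a function $\sigma$ with at most $G+3$ cuts that satisfies all of them.

The expression of a gate $v$ has absolute value at most $R_v-2$. So its value is not $\pm R_v$, and $I_v$ has an interior cut. This accounts for $G$ cuts and leaves at most three. Hence one of the four inputs is uncut and has value $\pm H$. Also, at most three gates have more than one cut, and none has more than four. We declare these gates faulty.
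\end{proof}

\subsection{A network for the labelling}

Take $B=2h+1$, $K$, $T$ and $\Lambda$ from Lemma~\ref{lem:tucker}. A coordinate of the grid has $K$ digits, but a single cut only has polynomial precision. We therefore spread each coordinate over a chain of $K$ values. The difficulty is that a continuous function cannot round a number to a digit everywhere. We arrange that in each chain at most one value is hard to round, and that its two roundings describe consecutive integers.

Put $M=200$, $\delta=1/(16M)$ and $\clip(t)=\max(-1,\min(1,t))$. A \emph{digit} is an integer in $[-h,h]$. The precision $H$ will be a sufficiently large multiple of $16M$, polynomial in $g$ and $N$. In particular $H\ge B$ and $1/H<\delta/2$.

\textbf{The chains.} Define an odd zigzag function by
\[\varphi(x)=(-1)^a\,2B\clip\big(4(x-a)\big)\qquad\text{if $a$ is a digit nearest to $x$}.\]
It is continuous and its slopes are at most $8B$ in absolute value. Each of the four inputs starts a chain $x_1,\ldots,x_K$, where $x_1$ is the input itself. Each $x_j$ has copy gates $x_j^1,\ldots,x_j^M$, and $x_{j+1}$ is the sum gate with expression $\frac1M\sum_r\varphi(x_j^r)$. In a solution, at most three of these reads are faulty, and each of them is off by at most $12B$. Thus
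\begin{equation}\label{eq:chain}
|x_{j+1}-\varphi(x_j)|\le\frac{36B}{M}+\frac{8B+1}{H}\le B .
\end{equation}
Call a number \emph{critical} if it is within $1/4$ of $a+\frac12$ for two consecutive digits $a,a+1$. Call it \emph{saturated} if its absolute value is at least $h+1$. If $x_j$ is critical or saturated, then $\varphi(x_j)=\pm2B$. By \eqref{eq:chain}, $x_{j+1}$ is then saturated, with the same sign as $\varphi(x_j)$. In particular, \emph{each chain has at most one critical member}.

\textbf{Rounding.} For $r=1,\ldots,M$ let $\rho_r$ be the odd staircase function that rises linearly from $a$ to $a+1$ on
\[\big[a+\tfrac12+2r\delta,\ a+\tfrac12+(2r+1)\delta\big],\qquad a=0,\ldots,h-1,\]
and on the mirror images of these intervals, and is constant elsewhere. The $r$th \emph{branch} of the network consists of the gates $x_j^r$ of all four chains, together with the gates added for $r$ below. In a solution, call the branch \emph{good} if none of its gates is faulty and no $x_j^r$ lies in an interval where $\rho_r$ rises.

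If $x_j^r$ lies in such an interval, then $x_j$ is critical. For a given $x_j$ this happens for at most one $r$, since the intervals for different $r$ are at least $\delta$ apart. So at most $4+3=7$ branches are not good.

A good branch obtains digits $a_j=\rho_r(x_j^r)$ from each chain. We interpret them in the reflected order, that is, as the integer
\[\sum_{j=1}^K b_jB^{K-j}\in\{-T,\ldots,T\},\qquad b_j=(-1)^{a_1+\cdots+a_{j-1}}a_j .\]
Negating all digits negates this integer. The four chains together give a grid point $p^r$.

\begin{lemma}\label{lem:snake}
The points $p^r$ of the good branches lie on the boundary of the grid and touch pairwise.
\end{lemma}

\begin{proof}
If $x_j$ is saturated, then $a_j=\pm h$ and $a_{j+1}=(-1)^ha_j$, so $b_{j+1}=b_j$. Some input is saturated, so its chain gives $\pm T$.

If $x_j$ is not critical, all good branches round it to its nearest digit. So they agree on any chain without a critical member. Suppose that $x_j$ is critical and near $a+\frac12$. The good branches agree on the earlier digits, and hence on $\theta=(-1)^{a_1+\cdots+a_{j-1}}$. They also agree on $a_{j+1}=(-1)^ah$, if $j<K$. A branch with $a_j=a$ has $b_j=\theta a$, and all later $b_i$ equal $\theta h$. A branch with $a_j=a+1$ has $b_j=\theta(a+1)$, and all later $b_i$ equal $-\theta h$. The two integers differ in absolute value by
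\[B^{K-j}-2h(1+B+\cdots+B^{K-j-1})=1.\qedhere\]
\end{proof}

\textbf{Evaluating the labelling.} By Lemma~\ref{lem:tucker}, there is a table circuit with $g'=O(g)$ nodes and range $N'=(gN)^{O(1)}$ that computes $\Lambda(p)$ from the $4K$ numbers $a_j+h$. We simulate it in every branch. As reads must be odd, we first need a sign to play the role of the constant $1$.

Add a sum gate $s$ with expression $\sum_{i=1}^4B^{i-1}\rho_r(x^r_{1,i})$, where $x_{1,i}^r$ is the gate $x_1^r$ of the $i$th chain. In a good branch this expression is a nonzero integer, as one of the four leading digits is $\pm h$. Its sign $\kappa$ is given exactly by the read $\clip(2s)$.

We run the table circuit on the digits $\kappa a_j$. A node is represented by a sum gate whose value is within $1/H$ of $\kappa(1+y)$, where $y$ is the value of the node before reduction modulo $N'$. For an input node we use the expression
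\[\rho_r(x_j^r)+(h+1)\clip(2s),\]
which equals $\kappa(1+\kappa a_j+h)$. For a later node we use $\clip(2s)$ plus one read for each of its tables. The read for a table $T_{ij}$ equals $T_{ij}((t-1)\bmod N')$ within distance $1/4$ of each integer $t\in[1,g'N']$. It vanishes on $[0,1/4]$, is interpolated linearly in between, is constant beyond, and is extended to an odd function. By induction, all these reads are exact in a good branch.

Identify the label $\pm c$ with the signed unit vector $\pm\mathbf e_c\in\mathbb R^3$. Three reads of the last gate, built in the same way and bounded by $1$, give the coordinates of $\kappa\Lambda(\kappa p^r)=\Lambda(p^r)$. The three outputs of the network are the sums of these reads over all branches.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The network has $O(g)$ gates and precision $(gN)^{O(1)}$. By Lemma~\ref{lem:network}, it reduces to a necklace with $O(g)$ colours and $(gN)^{O(1)}$ beads.

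Consider a solution. The branches that are not good contribute at most $7\cdot3\cdot5=105$ to the $\ell_1$-norm of the output vector. If no two good branches had opposite labels, their sum would have $\ell_1$-norm at least $193$. This is impossible, as the output vector has $\ell_1$-norm at most $3/H$. By Lemma~\ref{lem:snake}, two good branches thus give touching points with opposite labels. We find them by trying all pairs, and Lemma~\ref{lem:tucker} turns them into a solution of \textsc{TableLeaf}. Lemma~\ref{lem:curve} covers sandwiches and pizzas.
\end{proof}

\section{Lower bounds on the exponent}\label{sec:bounds}

In this section we trade the number of nodes against the range. We start with Boolean circuits of fan-in two.

\begin{lemma}\label{lem:boolean}
For $1\le k\le s$, \textsc{Leaf} with a circuit of size $s$ reduces to \textsc{TableLeaf} with $O(k)$ nodes and range $N=2^{O(s/k)}$, in time polynomial in $s$ and $N$.
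\end{lemma}

\begin{proof}
Let $w=\lceil s/k\rceil$. Split the inputs into words of at most $w$ bits. Split the gates, in topological order, into at most $k$ blocks of at most $w$ gates. For each block, one node holds the at most $2w$ bits that the block reads from outside, each in its own binary position. This node determines all gates of the block. Each of its bits is a function of a single earlier node, so it is a sum of tables. The output words are assembled in the same way.
\end{proof}

For $k=s$, we recover the PPA-hardness of the three problems.

We now turn to the algebraic problems. Papadimitriou \cite{Papadimitriou} placed the Chevalley--Warning theorem over $\mathbb F_2$ in PPA by expanding a product of polynomials into monomials. Naming one monomial per factor takes about $\ell\log\ell$ bits, which is too much for us. We expand the product by repeated halving instead.

\begin{lemma}\label{lem:algebra}
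Fix $k\ge2$ and let $\ell$ be sufficiently large. Then \textsc{SecondRoot} reduces to \textsc{TableLeaf} with $O(k^3\log k)$ nodes, and \textsc{ZeroSum} to \textsc{TableLeaf} with $O(k\log^2k)$ nodes. In both cases the range is $2^{O(\ell/k)}$ and the reduction takes time $2^{O(\ell/k)}$. All implied constants are absolute.
\end{lemma}

\begin{proof}
The problem \textsc{ZeroSum} is a special case of \textsc{SecondRoot}. Indeed, write a coordinate of the $j$th vector as $\alpha_j+2\beta_j$ with $\alpha_j,\beta_j\in\{0,1\}$. For $x\in\{0,1\}^\ell$, the two bits of $\sum_j(\alpha_j+2\beta_j)x_j\bmod4$ are
\begin{equation}\label{eq:bits}
\sum_j\alpha_jx_j\qquad\text{and}\qquad\sum_j\beta_jx_j+\sum_{j<j'}\alpha_j\alpha_{j'}x_jx_{j'}
\end{equation}
over $\mathbb F_2$. So let $f_1,\ldots,f_q$ be the given polynomials, in $\ell>2q$ variables.

\textbf{A tree.} Write $1+f_i=\sum_{a,b}g_i^{ab}$, where $g_i^{ab}$ depends only on $x_a$ and $x_b$. We put the monomial $x_ax_b$ with $a<b$ into $g_i^{ab}$, the monomial $x_a$ into $g_i^{aa}$, and the constant into $g_i^{11}$. Each polynomial has two \emph{slots}. An assignment $\nu$ of index intervals $A_i,A_i'$ to the slots has the value
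\[\val(x,\nu)=\prod_{i=1}^q\ \sum_{a\in A_i,\,b\in A_i'}g_i^{ab}(x)\ \in\mathbb F_2.\]

We arrange some assignments in a binary tree. At the root all intervals are $I_0=\{1,\ldots,\ell\}$, so the value is $1$ exactly at the common roots of the $f_i$. The tree is built in phases $u=0,1,\ldots$. At the start of phase $u$ there is a current interval $I_u$. Every slot either has the interval $I_u$, in which case we call it \emph{active}, or has an interval disjoint from $I_u$. Fewer than $|I_u|$ slots are active.

If no slot is active, the assignment is \emph{terminal}. Its value then does not depend on the first variable of $I_u$, which we call its \emph{free} variable. Otherwise, split $I_u$ into two halves whose sizes differ by at most one. The active slots, one after the other, each choose a half, and each choice is a branching of the tree. Afterwards some half has been chosen by fewer slots than it has elements. The first such half is $I_{u+1}$.

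\textbf{A graph.} The vertices are the pairs $(x,\nu)$ with $\nu$ in the tree and $\val(x,\nu)=1$. The value of a non-terminal assignment is the sum of the values of its two children. So if $\nu$ is not terminal, exactly one child has value $1$, and we join $(x,\nu)$ to it. If the parent of $\nu$ has value $0$, then the sibling of $\nu$ has value $1$, and we join $(x,\nu)$ to the sibling. If $\nu$ is terminal, we join $(x,\nu)$ to the vertex obtained by flipping the free variable. All vertices have degree two, except those where $\nu$ is the root of the tree, which have degree one. These correspond to the common roots of the $f_i$, and $x=0$ is the known one.

\textbf{Encoding the vertices.} Let $w=\lceil\ell/k\rceil$ and $t=\lceil\log_2k\rceil$. Halving $t$ times splits the variables into fewer than $2k$ \emph{blocks} of size at most $w$. We store $x$ with one word per block. Call the phases $u<t$ \emph{early}. For each slot we record the interval that results from its early choices, which takes $t+1$ bits. Splitting the polynomials into $O(kt)$ \emph{groups} of size at most $\lceil w/t\rceil$, we need one word per group for these records. The later phases contain at most $\sum_{u\ge t}\ell/2^u\le2w$ choices, which we store in a single word $D$.

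To check such a name, replay the early phases. Each takes one pass over the groups, in which the active slots follow their records. The replay stops at the first active slot with no further recorded choice. During the pass we count the choices of each half. At the end we compare the result with the records. This takes $O(kt^2)$ operations. It also yields the intervals $I_u$ for $u\le t$, the last and the next early choice, and for each group the number of slots before it that are active in phase $t$.

The later phases are determined by $D$, by $I_t$ and by the number of active slots, so one operation handles them. We can therefore find the parent, sibling, children and free variable with $O(kt^2)$ operations. Moreover, the final intervals of the slots of any one group are a function of $O(1)$ known words. It remains to compute $\val$, which is needed a constant number of times.

\textbf{Computing the value.} For \textsc{SecondRoot}, consider a group and a pair of blocks. One operation gives the contribution of these two blocks to all factors of the group, as a vector of bits. We add these vectors and test whether all factors equal $1$. This takes $O(k^3t)$ operations in total.

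For \textsc{ZeroSum}, a factor is determined by its two intervals and by the prefix sums of $(\alpha_j+2\beta_j)x_j$ modulo $4$ at their endpoints. To see this, cut the index set at these endpoints and sum over pairs of pieces. By \eqref{eq:bits}, a piece paired with itself contributes one bit of its sum, apart from the constant term. Two different pieces contribute either nothing or the product of the low bits of their sums.

The recorded intervals have only $O(t)$ different endpoints, namely the ends of $I_0$ and the midpoints of $I_0,\ldots,I_{t-1}$. Fix one of them. With $O(k)$ operations, set all blocks to its right to zero. Then a single sum over the blocks gives the prefix sums for a whole group: we reduce the contribution of each block modulo $4$ and reserve $t+2$ bits per polynomial, so the result is a word. For all endpoints and groups, this takes $O(kt^2)$ operations.

Each group now collects the prefix sums at the endpoints of its own recorded intervals into one word, using $O(t)$ operations. All other endpoints lie in the block $I_t$, whose word we extract once with $O(k)$ operations. One more operation per group then gives its factors. The total is $O(kt^2)$.
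\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Fix a large $d$. Choose $k$ as large as possible such that Lemma~\ref{lem:algebra} or Lemma~\ref{lem:boolean}, followed by Theorem~\ref{thm:main}(a), produces a necklace with at most $d$ colours. In cases (i), (ii) and (iii) this gives
\[k=\Omega(d/\log^2d),\qquad k=\Omega\big((d/\log d)^{1/3}\big),\qquad k=\Omega(d),\]
respectively. By Lemma~\ref{lem:curve}, we obtain an instance with exactly $d$ colours and $2^{O(\ell/k)}$ points, where we write $\ell=s$ in case (iii). The original problem can thus be solved in time $2^{O(e(d)\ell/k)}$, with an absolute constant in the exponent. Exponential hardness forces $e(d)=\Omega(k)$. The upper bound in (iii) is brute force.

For (iv), take $k=\lceil\sqrt s\rceil$. Then $d=O(\sqrt s)$ and $m=2^{O(\sqrt s)}$, so the assumed algorithm would solve \textsc{Leaf} in time $2^{O(s^{1-\varepsilon/2})}$.
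\end{proof}

All reductions are deterministic, so the same statements hold for randomized algorithms under the randomized versions of the assumptions.

\begin{remark}\label{rem:random}
An algorithm for \textsc{SecondRoot} solves a uniformly random system $f$ of $q$ quadratic equations in $2q$ variables with probability more than $1/2$. Add a variable $x_0$, and choose $F$ uniformly among the quadratic systems with $F(0)=0$ and $F(1,x)=f(x)$. Then $F$ is uniform among all quadratic systems vanishing at $0$. For a uniformly random invertible matrix $A$, the system $F\circ A$ is therefore independent of $A$. If $z\ne0$ is the root returned for $F\circ A$, then $Az$ is a uniformly random nonzero vector. With probability more than $1/2$ it has $x_0=1$, and then it gives a root of $f$.
\end{remark}

\section{Containment results}\label{sec:contain}

We now prove Theorem~\ref{thm:main}(b). Combinatorial proofs of the necklace splitting theorem are known \cite{Meunier,Palvolgyi}, and Schnider \cite{Schnider} gave one for pizzas. We need a version in which a step takes only $O(d)$ operations. The idea is to add the cuts one at a time, sliding the newest cut while all earlier colours stay balanced.

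Append one bead to each colour of even size. A solution for the new necklace restricts to a solution for the old one, so we may assume that all colours have odd size. A cut lies either on a bead or in a \emph{gap}, that is, at one of $\frac12,\frac32,\ldots,m+\frac12$. Given a set of cuts, a cut bead has sign $0$. Any other bead has sign $(-1)^c$, where $c$ is the number of cuts to its left. The \emph{imbalance} of a colour is the sum of the signs of its beads.

\textbf{The vertex set.} There are two kinds of vertices, both sets of cuts.
\begin{itemize}
\item A \emph{$j$-solution}, for $0\le j\le d$, consists of one bead of each of the colours $1,\ldots,j$. These colours have imbalance $0$.
\item A \emph{$j$-state}, for $1\le j\le d$, consists of one bead of each of the colours $1,\ldots,j-1$ and one gap. These colours have imbalance $0$, and colour $j$ has positive imbalance.
\end{itemize}
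The empty set is the only $0$-solution, and every $d$-solution splits the necklace.

\textbf{The edge set.} A $j$-state with gap $\gamma$ has one move to the left and one to the right. Let $b$ be the bead next to $\gamma$ in the chosen direction.
\begin{enumerate}
\item If there is no such bead, delete $\gamma$. This keeps all signs or flips all signs, and gives a $(j-1)$-solution.
\item If $b$ is cut or has a colour larger than $j$, move $\gamma$ across $b$. This gives a $j$-state.
\item If $b$ has colour $j$, moving $\gamma$ across $b$ changes the odd imbalance of colour $j$ by $2$. If the imbalance stays positive, make this move. Otherwise it would go from $1$ to $-1$, and we replace $\gamma$ by $b$ instead. This gives a $j$-solution.
\item If $b$ is uncut and has a colour $i<j$, let $b'$ be the cut bead of colour $i$. Replace $\gamma$ by $b$, and replace $b'$ by one of the two gaps next to it. These two choices give $b'$ opposite signs, and we take the one that gives $b'$ the old sign of $b$. No other sign changes, so we get a $j$-state.
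\end{enumerate}

\begin{lemma}
These moves define a graph of maximum degree two. Its vertices of degree one are the empty set and the $d$-solutions.
\end{lemma}

\begin{proof}
A move between two states can be undone by a move of the same type. In case 4, this is the move towards $b'$. The two moves of a state lead to different vertices, as they produce different gaps or different cut beads. So every state has degree two.

Consider a $j$-solution. If $j\ge1$, we can replace its cut bead of colour $j$ by the gap on its left or on its right. Colour $j$ then has imbalance $1$ in one case and $-1$ in the other. So exactly one state leads to the solution by a move of type 3. If $j<d$, we can add a cut at the left end or at the right end. The two resulting imbalances of colour $j+1$ are opposite and odd. So exactly one state leads to the solution by a move of type 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
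Store a vertex as the sorted list $c_1<\cdots<c_j$ of its cuts, with doubled coordinates and padded with zeros to length $d$. Words have $O(\log(2m))$ bits. Let $m_i$ be the size of colour $i$. Let $S_i(c)$ be the number of its beads to the left of $c$, plus $\frac12$ if $c$ is itself such a bead. The imbalance of colour $i$ is
\[(-1)^jm_i+\sum_{l=1}^j(-1)^{l-1}\,2S_i(c_l).\]
This is a sum of functions of single words, so it costs one operation. The same holds for the number of cuts on beads of colour $i$. Checking that the list is sorted takes $O(d)$ operations. We can thus recognize vertices with $O(d)$ operations.

The neighbours of a vertex are among a constant number of candidates. Each is obtained by a constant number of searches, insertions and deletions in the list, and each of these takes $O(d)$ operations. This gives a table circuit with $O(d)$ nodes and range $(2m)^{O(1)}$.
\end{proof}

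\section{Conclusion}

Splitting a necklace with $d$ colours is as hard as any parity argument that uses $O(d)$ table operations, and no harder. Cutting a sandwich or a pizza is at least as hard. Under the assumptions of Theorem~\ref{thm:bounds}, the exponent in the running time must therefore grow with $d$, and under (i) it must grow almost linearly.

Our constants are large, so we say nothing about small dimensions. It would be interesting to know whether Ham-Sandwich cuts need time $m^{d-o(d)}$. We also have containment only for necklaces. Counting the points in a halfspace does not appear to be a short computation with tables, so sandwiches and pizzas may be strictly harder in the parameterized setting. Finally, we do not know whether a necklace can be split in polynomial time with $O(d)$ cuts.

\end{document}
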